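# Optimal Bounds for Controlling a Population

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the population control problem of Bertrand, Dewaskar, Genest and Gimbert, a controller sends the same letter to every member of a population of agents, each a copy of an $n$-state nondeterministic automaton. An adversary resolves the nondeterminism. The question is whether the controller can gather all agents in a target state, whatever their number. The problem is EXPTIME-complete, and the best known algorithm takes time $2^{O(n^4)}$. For negative instances, the least population that defeats the controller, called the cut-off, was known to lie in the worst case between $2^{2^{\Omega(n)}}$ and $2^{2^{O(n^4)}}$.

We close both gaps. The problem can be solved in time $2^{O(n\log n)}$ and, unconditionally, not in time $2^{o(n\log n)}$. The worst-case cut-off is $2^{2^{n\log n\pm O(n)}}$, so the leading constant of the top exponent is determined as well. Both lower bounds hold over a fixed alphabet.

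## 1 Introduction

Some systems consist of many identical components that cannot be addressed one by one. A culture of cells is an example: an experimenter changes the common medium, and each cell reacts in its own way. Bertrand, Dewaskar, Genest and Gimbert [1] model this situation as a game on a nondeterministic finite automaton (NFA). One player, Controller, announces letters. The other, Agents, moves each of $m$ agents along a transition carrying the announced letter. Controller wants all agents to be in a target state at the same time. The *population control problem* asks whether he can achieve this for every $m$.

The main theorems of [1] are that this problem is EXPTIME-complete and that the cut-off is doubly exponential in the worst case. For an NFA with $n$ states, the proof builds a parity game of size $2^{O(n^4)}$. This gives an algorithm in time $2^{O(n^6)}$, or $2^{O(n^4)}$ with the parity game solver of [3]. It also gives strategies with $2^{n^4}$ memory states and a cut-off of at most $2^{2^{O(n^4)}}$. The lower bound on the cut-off is $2^{2^{\Omega(n)}}$. The journal version [2] has the same bounds, and we know of no later improvement.

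**Our results.** For both the running time and the cut-off, the right exponent is $n\log n$. Logarithms are in base 2 unless another base is shown.

| | Known [1, 2] | This paper |
|---|---|---|
| Time, upper bound | $2^{O(n^4)}$ | $2^{O(n\log n)}$ |
| Time, lower bound | EXPTIME-hard | $2^{\Omega(n\log n)}$ |
| Memory of Controller | $2^{n^4}$ | $n^{2n}$ |
| Cut-off, upper bound | $2^{2^{O(n^4)}}$ | $(2n)^{12^n\,n!}$ |
| Cut-off, lower bound | $2^{2^{\Omega(n)}}$ | $2^{(n-O(\log n))!}$ |

The upper bounds come from a parity game in which Controller himself names the sets of states where he expects agents to accumulate. If Agents wins this game, he can win with an actual population by pretending that Controller always names the most crowded states. A weighted count of positions then bounds the number of agents he needs.

The lower bounds use the relative sizes of $k$ piles of agents as a memory with $k!$ values. Controller cannot test these sizes with letters, but he can ask Agents to compare two piles and punish inconsistent answers. An NFA with $k+O(\log k)$ states can thus count to $k!$.

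**Related work.** Several tools come from [1]: transfer graphs, entries into a successor-closed set, and the analysis of even splitting through sets of ancestors and a pumping argument. So do two devices in our lower bound, namely halving a pile at each step of a counter, and setting agents aside until a restart in order to simulate alternation. We do not use the capacity game or the tracking lists of [1].

Ranking sets of states by age is a familiar idea from the determinisation of Büchi automata [13, 14]. Permutations are also known to govern the memory needed in Muller games [7]. They underlie the $2^{\Omega(k\log k)}$ lower bounds for Rabin games with $k$ pairs, which assume the Exponential Time Hypothesis [3, 4]. Our comparison gadget is inspired by these games, and we store data in a permutation through its classical inversion table [12].

Hazard, Idir and Kuperberg [10] adapt the method of [1] to explorable automata. The variant in which agents move at random is decidable [6] and EXPTIME-complete [8]. That is a different problem, and we do not consider it here.

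## 2 The population control problem

### 2.1 The $m$-population game

Let $\mathcal A=(Q,\Sigma,q_0,\Delta)$ be an NFA with $n=|Q|$ states and a target $f\in Q$. We assume that every state has a transition on every letter.

In the *$m$-population game*, $m\ge1$ agents start in $q_0$. In round $t=0,1,\dots$, Controller picks a letter $a_t$, and Agents moves each agent along an $a_t$-transition. Controller wins if at some time all agents are in $f$. This is a finite reachability game, so one of the players has a winning strategy.

Round $t$ leads from time $t$ to time $t+1$. We write $x_t(T)$ for the number of agents in $T\subseteq Q$ at time $t$. The *support* $S_t$ is the set of occupied states. The *transfer graph* $G_t$ is the set of pairs $(q,q')$ such that some agent moves from $q$ to $q'$ in round $t$.

An *$a$-move from $S$* is a set $G$ of pairs $(q,q')$ with $(q,a,q')\in\Delta$ whose set of first components is exactly $S$. For $T\subseteq S$, let $G(T)$ be the set of successors of $T$ in $G$. An *entry* of $G$ into $T$ is an edge $(q,q')\in G$ with $q\notin T$ and $q'\in G(T)$. Clearly $G_t$ is an $a_t$-move from $S_t$, and for $T\subseteq S_t$,

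$$x_{t+1}(G_t(T))\ge x_t(T),\quad\text{strictly if $G_t$ has an entry into $T$.}\tag{1}$$

### 2.2 Parameterized control and cut-off

The instance $(\mathcal A,f)$ is *positive* if Controller wins the $m$-population game for every $m$, and *negative* otherwise. If Agents wins with $m$ agents, he also wins with more, by moving the extra ones arbitrarily. The *cut-off* of a negative instance is the least $m$ for which Agents wins. Let $M(n)$ be the supremum of the cut-offs of negative instances with $n$ states, over all alphabets.

### 2.3 Main results

**Theorem 1.** *The population control problem can be solved in time $2^{O(n\log n)}\cdot|\Sigma|^{O(1)}$. On a positive instance, Controller has one strategy that wins for all $m$, observes only the transfer graphs, and has at most $n^{2n}$ memory states.*

*Conversely, there are an alphabet and an $\varepsilon>0$ such that no deterministic algorithm solves the problem over this alphabet in time $O(2^{\varepsilon n\log n})$.*

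**Theorem 2.** *There is a constant $C$ such that, for all large $n$,*
$$2^{(n-\lceil C\log n\rceil)!}\ \le\ M(n)\ \le\ (2n)^{12^n\,n!}.$$
*In particular, $\log\log M(n)=n\log n+O(n)$. The lower bound holds for NFA with $O(n)$ transitions over a fixed alphabet.*

The upper bounds are proved in Sections 3 and 4, and the lower bounds in Section 5.

## 3 The stack game

### 3.1 Stacks

Let $S\subseteq Q$ be non-empty and let $P$ be a partition of $S$. A set $T\subseteq S$ *splits* $P$ if $T$ meets every block of $P$ and $T\neq S$. We then write $P\wedge T$ for the partition formed by the non-empty sets $B\cap T$ and $B\setminus T$, for $B\in P$. It has more blocks than $P$.

**Definition 3 (Stacks).** A *stack* with support $S$ and height $h\ge0$ is a tuple $s=(S;T_1,\dots,T_h)$ such that each $T_j$ splits $P_{j-1}$, where $P_0=\{S\}$ and $P_j=P_{j-1}\wedge T_j$. The *blocks* of $s$ are those of $P_h$.

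The height is at most $n-1$. We call $T_j$ the set at *level* $j$, and write $s|j$ for the prefix $(S;T_1,\dots,T_j)$. The *label* of a state in $s$ is the bit vector recording which of $T_1,\dots,T_h$ contain it. A block is thus the set of states with a given label. For a move $G$ from $S$, let $G(s)=(G(S);G(T_1),\dots,G(T_h))$.

**Lemma 4.** *Suppose that $G$ has no entry into $T_1,\dots,T_j$. Then $G(s|j)$ is a stack with the same labels as $s|j$, and every edge of $G$ joins two states with the same label in these stacks. In particular, $G$ maps each block of $s|j$ onto the block of $G(s|j)$ with the same label.*

*Proof.* Let $(q,q')\in G$ and $i\le j$. If $q\in T_i$ then $q'\in G(T_i)$, and the converse holds because there is no entry. So edges preserve labels. Every state of $S$ has an outgoing edge and every state of $G(S)$ has an incoming edge, so the same labels occur on both sides. Whether a tuple is a stack depends only on which labels occur. ∎

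Let $\operatorname{lev}(s,G)$ be the least $j$ such that $G$ has an entry into $T_j$, or $n$ if there is none. With $j=\operatorname{lev}(s,G)$, define

$$\operatorname{upd}(s,G)=\begin{cases}G(s)&\text{if there is no entry},\\ G(s|j)&\text{if there is an entry and }G(T_j)\ne G(S),\\ G(s|j-1)&\text{if there is an entry and }G(T_j)=G(S).\end{cases}$$

This is a stack. Indeed, Lemma 4 applies to the levels before $j$, and it shows that $G(T_j)$ meets every block of $G(s|j-1)$.

### 3.2 The game

**Definition 5 (Stack game).** The game starts at the stack $(\{q_0\};)$ of height 0. From a stack $r$, a round has two steps.

1. Controller picks any stack $s$ with the same support as $r$, and a letter $a$, reaching position $(s,a)$. This step has priority $2i+2$, where $i$ is the height of the longest common prefix of $r$ and $s$.
2. Agents picks an $a$-move $G$ from the support, reaching position $\operatorname{upd}(s,G)$. This step has priority $2\operatorname{lev}(s,G)+1$.

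Controller wins if the support $\{f\}$ is reached, or if the least priority occurring infinitely often is odd.

This is a finite parity game once positions with support $\{f\}$ are made winning sinks. Hence one of the players has a positional winning strategy [15].

**Theorem 6.** *The instance $(\mathcal A,f)$ is positive if and only if Controller wins the stack game. If Agents wins the stack game, he wins the $m$-population game for $m=(2n)^K$, where $K=12^n\,n!$.*

This theorem contains the upper bound of Theorem 2. We start with its easy direction.

**Proposition 7.** *If Controller wins the stack game, he wins every $m$-population game with a single strategy whose memory states are stacks.*

*Proof.* Controller follows a positional winning strategy of the stack game, taking the observed transfer graphs as the moves of Agents. Suppose that the support $\{f\}$ is never reached. Then the least priority occurring infinitely often is some $2j+1$. We have $j\le n-1$, since Controller's steps have priority at most $2n$.

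From some time on, all of Controller's steps have priority at least $2j+2$. From then on, level $j$ is always present, and each round replaces its set by the image of that set. Infinitely many rounds have an entry into it. By (1), the number of agents in this set tends to infinity, which is impossible. ∎

### 3.3 Winning with a bounded population

For the rest of this section, fix a positional winning strategy $\theta$ of Agents in the stack game, and let $m=(2n)^K$.

**The strategy.** During the population game, Agents maintains a play of the stack game in which he chooses Controller's stacks himself. Let $r_t$ be its position at time $t$.

A *heavy set* of a stack consists of one state from each block, chosen with the largest number of agents at time $t$. If some block is not a singleton, a heavy set splits the partition into blocks. Agents obtains $s_t$ from $r_t$ by repeatedly appending a heavy set of the current stack, until all blocks are singletons.

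When Controller plays $a_t$, Agents computes $G_t=\theta(s_t,a_t)$. He spreads the agents of each state as evenly as possible over the edges of $G_t$ leaving it, and sets $r_{t+1}=\operatorname{upd}(s_t,G_t)$.

We will show by induction on $t$ that

$$x_t(\{q\})\ge n\quad\text{for every }q\in S_t.\tag{2}$$

When (2) holds, each edge of $G_t$ leaving $q$ carries at least $\lfloor x_t(\{q\})/n\rfloor\ge x_t(\{q\})/(2n)>0$ agents. So $G_t$ is the actual transfer graph, and $r_{t+1}$ has support $S_{t+1}$. If (2) always holds, the support is never $\{f\}$, because $\theta$ is winning.

**Losses.** Assume (2) for all $t<\tau$, and fix $y\in S_\tau$. All times below lie in $[0,\tau]$. Let $U_\tau=\{y\}$, and let $U_t$ be the set of states with a $G_t$-edge into $U_{t+1}$. Put $\mu_t=x_t(U_t)$. Then $\mu_0=m$ and $\mu_{t+1}\ge\mu_t/(2n)$. For an interval of times, define
$$\operatorname{loss}[t,t']=\log_{2n}(\mu_t/\mu_{t'}).$$
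Losses add up along consecutive intervals, and a single round loses at most 1. Our goal is to bound $\operatorname{loss}[0,\tau]$.

Say that round $t$ *keeps level $j$* if $r_{t+1}$ has height at least $j$. For $j\ge1$, this implies $\operatorname{lev}(s_t,G_t)\ge j$ and $s_{t+1}|j=G_t(s_t|j)$. The next lemma is a pumping argument on prefixes of stacks.

**Lemma 8.** *Let $t<t'$ and $j\ge1$. Suppose that rounds $t,\dots,t'-1$ all keep level $j$, and that one of them has $\operatorname{lev}=j$. Then $s_t|j\ne s_{t'}|j$.*

*Proof.* On the path from $(s_t,a_t)$ to $r_{t'}$, Controller's steps have priority at least $2j+2$, since each of them extends a stack of height at least $j$. The steps of Agents have priority at least $2j+1$, with equality at least once.

Suppose $s_t|j=s_{t'}|j$. This stack is also $r_{t'}|j$, so Controller can move from $r_{t'}$ back to $(s_t,a_t)$ with priority at least $2j+2$. We obtain a reachable cycle that is consistent with $\theta$ and has odd least priority. This contradicts the choice of $\theta$. ∎

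**Weights.** Counting all stacks would give a bound on the loss of roughly $(n!)^2$. To obtain $n!\,2^{O(n)}$, we give them weights. Let
$$g(1)=1,\qquad g(\ell)=\sum_{i=1}^{\ell-1}\binom{\ell}{i}\,g(i)\,g(\ell-i)\quad(\ell\ge2).$$
The numbers $g(\ell)/\ell!$ satisfy the Catalan recurrence, so $1\le g(\ell)\le4^{\ell-1}\ell!$. The *weight* of a stack $s$ is $w(s)=\prod_B g(|B|)$, where $B$ ranges over its blocks. The weight of a set of stacks is the sum of their weights.

**Lemma 9.** *Let $s$ be a stack and $D$ a non-empty set of its labels. Consider the stacks obtained by appending to $s$ one set $T$, such that the blocks of $s$ not contained in $T$ are exactly those labelled in $D$. Their total weight is at most $w(s)$.*

*Proof.* Such a set $T$ is given by an independent choice of a non-empty proper subset $B'$ of each block $B$ labelled in $D$. The sum of $g(|B'|)\,g(|B\setminus B'|)$ over these subsets is $g(|B|)$ if $|B|\ge2$, and $0$ otherwise. The other blocks are unchanged. ∎

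**The main estimate.** An interval $I=[t_0,t_1]$ is *$j$-quiet* if $s_t$ has height at least $j$ for all $t\in I$, and $\operatorname{lev}(s_t,G_t)>j$ for $t_0\le t<t_1$. The rounds inside such an interval keep level $j$. By Lemma 4, the stacks in
$$V_j(I)=\{s_t|j:t\in I\}$$
all have the same labels, and hence the same number of blocks.

**Lemma 10.** *If $I$ is $j$-quiet and the stacks in $V_j(I)$ have $b$ blocks, then*
$$1+\operatorname{loss}I\ \le\ 2\cdot3^{\,n-b}\cdot w(V_j(I)).$$

*Proof.* We use downward induction on $b\le n$, for all $j$ at once. In this proof, blocks and labels at time $t$ are those of $s_t|j$.

Edges preserve labels throughout $I=[t_0,t_1]$. So the number of agents in the block with a given label is constant on $I$. The set of labels of the blocks meeting $U_t$ is also constant, because each state of $U_t$ has a successor in $U_{t+1}$ and each state of $U_{t+1}$ has a predecessor in $U_t$. Let $X$ be the total number of agents in these blocks.

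*Step 1: the initial part of $I$.* Call $t\in I$ *covered* if, in each block meeting $U_t$, some state with the largest number of agents belongs to $U_t$. At a covered time, $\mu_t\ge X/n\ge\mu_{t_0}/n$. Let $t^*$ be the last covered time in $I$, or $t_0$ if there is none. In both cases,
$$\operatorname{loss}[t_0,t^*]\le1.$$

If $t^*=t_1$ we are done, since weights are at least 1. This includes the base case $b=n$, because a time at which all blocks are singletons is covered. So assume $t^*<t_1$. At each time $t\in[t^*+1,t_1]$ some block is not a singleton, and hence $s_t$ has height at least $j+1$.

*Step 2: at most two phases remain.* Cut $[t^*+1,t_1]$ between $t$ and $t+1$ whenever round $t$ does not keep level $j+1$. Call the resulting intervals *phases*. We claim that there are at most two.

Otherwise, let $[t',t'']$ be the second phase, so that $t''<t_1$. Round $t'-1$ keeps level $j$ but not level $j+1$. Hence $r_{t'}$ has height exactly $j$, and level $j+1$ of $s_{t'}$ is a heavy set $H$ of $s_{t'}|j$. During the phase, each round replaces the set at level $j+1$ by its image.

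Round $t''$ has $\operatorname{lev}>j$ and does not keep level $j+1$. By the definition of $\operatorname{upd}$, the image of that level is then the whole of $S_{t''+1}$. So every state of $S_{t''+1}$ is reachable from $H$ along $G_{t'},\dots,G_{t''}$.

Let $B$ be a block meeting $U_{t'}$. The block with the same label at time $t''+1$ contains a state of $U_{t''+1}$. This state is reachable from some $q\in H$. Then $q\in U_{t'}$, and $q\in B$ because edges preserve labels. Thus $t'$ is covered, contradicting $t'>t^*$.

*Step 3: cutting phases into pieces.* Cut each phase further at every round with $\operatorname{lev}=j+1$. The resulting *pieces* are $(j+1)$-quiet and partition $[t^*+1,t_1]$. Each piece is preceded by one round, which loses at most 1. With Step 1, this gives

$$1+\operatorname{loss}I\ \le\ 2+\sum_{J\text{ piece}}(1+\operatorname{loss}J).\tag{3}$$

*Step 4: summing over one phase.* Fix a phase. For $t$ in it, let $D_t$ be the set of labels of the blocks not contained in the set at level $j+1$. This set is non-empty, and $s_t|j+1$ has $b+|D_t|$ blocks. By Lemma 4, $D_t$ is constant on each piece $J$. We denote its value by $D(J)$.

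A block contained in the set at level $j+1$ is mapped onto a block contained in the image of that set. So $D_{t+1}\subseteq D_t$ throughout the phase. Consequently, for each $d$, all pieces of the phase with $|D(J)|=d$ have the same set $D(J)$.

By Lemma 8 at level $j+1$, the sets $V_{j+1}(J)$ of distinct pieces of the phase are disjoint. Each of their elements extends a stack of $V_j(I)$ by one set. Lemma 9 therefore gives, for each $d\ge1$,
$$\sum_{J:\,|D(J)|=d}w(V_{j+1}(J))\le w(V_j(I)).$$
By the induction hypothesis, the pieces of this phase contribute to (3) at most
$$\sum_{d=1}^{n-b}2\cdot3^{\,n-b-d}\,w(V_j(I))=(3^{\,n-b}-1)\,w(V_j(I)).$$
There are at most two phases, and $w(V_j(I))\ge1$. So the right-hand side of (3) is at most $2\cdot3^{\,n-b}\,w(V_j(I))$. ∎

*Proof of Theorem 6.* The interval $[0,\tau]$ is $0$-quiet, with $b=1$. Stacks of height 0 are just supports, so
$$w(V_0([0,\tau]))\le\sum_{\ell=1}^n\binom n\ell4^{\ell-1}\ell!\le4^n\,n!.$$
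Lemma 10 yields $1+\operatorname{loss}[0,\tau]\le K$. Hence
$$x_\tau(\{y\})=\mu_\tau\ge m\,(2n)^{1-K}=2n.$$
This proves (2) at time $\tau$. So (2) always holds, and Agents wins the $m$-population game. Proposition 7 and the determinacy of the stack game give the equivalence. ∎

## 4 Solving the stack game in time $2^{O(n\log n)}$

We first bound the number of positions. We then deal with the moves of Agents, of which there can be $2^{\Theta(n^2)}$.

**Lemma 11.** *There are at most $n^{2n}$ stacks.*

*Proof.* List the support in decreasing lexicographic order of labels. For each two consecutive states, record the first level at which their labels differ, or $0$ if there is none. There are at most $n^{n+1}$ lists, and at most $n^{n-1}$ records for each list.

These data determine the stack. Its height is the largest recorded number, or 0 if the support is a singleton. The blocks of $P_j$ are the segments delimited by the records in $\{1,\dots,j\}$. Finally, $T_j$ consists of the first $P_j$-segment of each $P_{j-1}$-segment. ∎

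**Lemma 12.** *For every stack $s$ and every $a$-move $G$ from its support $S$, there is an $a$-move $G'\subseteq G$ from $S$ with at most $2n+1$ edges such that $\operatorname{lev}(s,G')=\operatorname{lev}(s,G)$ and $\operatorname{upd}(s,G')=\operatorname{upd}(s,G)$.*

*Proof.* Keep one outgoing edge for each state of $S$, and one incoming edge for each state of $G(S)$. If $G$ has an entry at some level, let $j=\operatorname{lev}(s,G)$. In that case, choose the incoming edge of each state of $G(T_j)$ with its source in $T_j$, and also keep one entry into $T_j$.

Then $G'(S)=G(S)$. If $G$ has no entry into $T_i$, all predecessors of $G(T_i)$ lie in $T_i$. Hence $G'(T_i)=G(T_i)$, and $G'$ has no entry into $T_i$ either. At level $j$, the image and one entry are preserved by construction. ∎

*Proof of the upper bounds in Theorem 1.* By Lemma 12, it suffices to enumerate the $2^{O(n\log n)}$ graphs with at most $2n+1$ edges. With Lemma 11, we can build the stack game in time $2^{O(n\log n)}|\Sigma|^{O(1)}$. We move the priorities to vertices by subdividing edges.

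A parity game with $\nu$ vertices and at most $\log\nu$ priorities can be solved in time polynomial in $\nu$, and positional winning strategies can be computed within the same bound [3, 11]. Our game has $O(n)$ priorities, so it meets this condition after adding $2^{O(n)}$ isolated vertices with self-loops. Theorem 6 shows that the resulting algorithm is correct. The memory bound follows from Proposition 7 and Lemma 11. ∎

## 5 Lower bounds

Both lower bounds come from one simulation. We describe a machine that stores data in a permutation, and then turn it into an NFA with one state per permuted element.

### 5.1 Key machines

A *key machine* has a finite set of *lines*, with an initial line $v_0$. It works on two circular tapes whose cells are numbered from 0. The first holds $L$ bits. The second holds $k\ge2$ *keys* $\kappa_0,\dots,\kappa_{k-1}$, which are the numbers $1,\dots,k$ in some order. Each line $v$ has two successors $v^0,v^1$ and carries one of the following instructions.

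- *Update:* rotate one tape by one cell in a given direction, or write a given bit in cell 0, or exchange $\kappa_0$ and $\kappa_1$. Then go to $v^0$.
- *Read:* go to $v^\beta$, where $\beta$ is the bit in cell 0.
- *Compare:* go to $v^\beta$, where $\beta\in\{0,1\}$ is such that $\kappa_\beta>\kappa_{1-\beta}$.
- *Existential* or *universal:* Controller, respectively Agents, chooses a successor.
- *Tick:* go to $v^0$.
- *Accept:* stop.

A *run* on $(\omega,k)$, where $\omega\in\{0,1\}^L$, starts in $v_0$ with bit tape $\omega$ and with the keys in an arbitrary order.

On its bit tape, a key machine is an ordinary alternating Turing machine. Given $k$ in binary and $O(\log k)$ bits of workspace, it can therefore maintain a constant number of integer variables bounded by a polynomial in $k$.

It can exchange two adjacent keys by rotating the tape, exchanging, and rotating back. It can then compare or exchange the keys in any two cells $i,j$. To do so, it brings them to cells 0 and 1 by adjacent exchanges, performs the operation, and undoes those exchanges.

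For $0\le j<k$, define the *digit*
$$d_j=|\{i<j:\kappa_i<\kappa_j\}|\in\{0,\dots,j\}.$$

**Lemma 13.** *With $O(\log k)$ bits of workspace, a key machine can read any digit $d_j$, and can set it to any value in $\{0,\dots,j\}$ without changing the other digits.*

*Proof.* Reading takes $j$ comparisons and a counter. To increment $d_j<j$, find the cell $i<j$ holding the least key larger than $\kappa_j$, and exchange cells $i$ and $j$.

The two keys are consecutive in value among those in cells $0,\dots,j$. So $d_j$ increases by one and the relative order of cells $0,\dots,j-1$ is unchanged, which preserves the earlier digits. The set of keys in cells $0,\dots,j$ is also unchanged, which preserves the later digits. Decrementing is symmetric. ∎

### 5.2 From machines to populations

Given a key machine $\Pi$, a word $\omega$ and a number $k$, we build an NFA $\mathcal A(\Pi,\omega,k)$. Its states are:

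- the initial state $q_0$, the target $f$, and a state $\bot$, where $f$ and $\bot$ are sinks;
- *piles* $p_0,\dots,p_{k-1}$;
- *bit states* $(i,\beta)$, for $0\le i<L$ and $\beta\in\{0,1\}$;
- *line states* $v$ and $\hat v$, for each line $v$;
- two *answer states* $e_0,e_1$;
- a *witness state* $c$ and a *clock state* $z$, with their *stores* $\bar c$ and $\bar z$.

There are three kinds of letters.

The letter *init* leads from $q_0$ to any of the states $p_i$, $(i,\omega_i)$, $v_0$, $c$ and $z$. It sends every other non-sink state to $\bot$.

The *instruction letters* are listed in the table below. A row that mentions $\beta$ stands for two letters, one for each $\beta\in\{0,1\}$. Each letter moves one line state as shown, and sends $q_0$ and all other line states to $\bot$. States that are not mentioned stay fixed. The word *restart* abbreviates the transitions $\bar c\to c$ and $\bar z\to z$, together with the transitions from $(i,0)$ and $(i,1)$ to $(i,\omega_i)$ for all $i$.

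| Instruction of $v$ | Letter | Line state | Other transitions |
|---|---|---|---|
| Update | update | $v\to v^0$ | the corresponding map on bit states or piles |
| Read | read $\beta$ | $v\to v^\beta$ | $(0,1-\beta)\to\bot$ |
| Existential | choose $\beta$ | $v\to v^\beta$ | none |
| Universal | ask | $v\to\hat v$ | $c\to\{e_0,e_1\}$ |
| | follow $\beta$ | $\hat v\to v^\beta$ | $e_\beta\to c$, $e_{1-\beta}\to\bar c$ |
| Tick | ask | $v\to\hat v$ | $z\to\{e_0,e_1\}$ |
| | keep $\beta$ | $\hat v\to v^0$ | $e_\beta\to z$, $e_{1-\beta}\to\bar z$ |
| Compare | ask | $v\to\hat v$ | $p_0\to\{p_0,e_0\}$, $p_1\to\{p_1,e_1\}$ |
| | believe $\beta$ | $\hat v\to v^\beta$ | $e_\beta\to p_\beta$, $e_{1-\beta}\to\bot$ |
| | challenge $\beta$ | $\hat v\to v_0$ | $e_0\to p_\beta$, $e_1\to p_\beta$, restart |
| Accept | accept | $v\to v_0$ | $c\to f$, restart |

Last, there are three *final letters*. Each sends $q_0,e_0,e_1$ and a set $Z$ of states to $\bot$, and all other non-sink states to $f$. The set $Z$ is:

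- $\{z\}$, for the letter *no-clock*;
- $\{c,\bar c\}$, for the letter *no-witness*;
- all line states except the states $\hat v$ of compare lines, for the letter *no-answer*.

For a fixed $\Pi$, the alphabet is fixed, there are $n=k+2L+O(1)$ states, and there are $O(n)$ transitions.

**Proposition 14.** *Consider the runs of $\Pi$ on $(\omega,k)$ and the population games on $\mathcal A(\Pi,\omega,k)$.*

1. *If Controller can force acceptance from every initial order of the keys, he wins for all $m$.*
2. *If Controller can force $N$ ticks from every initial order, he wins for all $m<2^N$.*
3. *If no run has more than $N$ ticks, and Agents can prevent acceptance from every initial order, then Agents wins for $m=2^N+k(k+1)/2+L+2$.*

*Proof of items 1 and 2.* Controller plays *init* and then simulates a configuration of $\Pi$, with imaginary keys. Initially he attaches the key $i+1$ to pile $p_i$, and afterwards the keys move with the piles. At a restart he resets the line and the bits, keeps the keys, and begins a new run.

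Any agents in line states or bit states will agree with the simulated configuration. The answer states will be empty between instructions.

Before each instruction, if $z$ is empty, or if $c$ and $\bar c$ are both empty, Controller wins with the corresponding final letter. Otherwise he executes the instruction. Updates, reads and acceptance are played with the matching letter, and existential choices follow his strategy for $\Pi$. In the other cases he plays *ask* and continues as follows.

- At a universal line, he follows some $\beta$ such that $e_\beta$ is occupied. This is possible because $\bar c$ is empty at the start of a run, so $c$ is occupied then, and this rule keeps it occupied.
- At a tick, he keeps an answer state with the smaller number of agents. The number of agents in $z$ is at least halved.
- At a comparison, let $\beta$ satisfy $\kappa_\beta>\kappa_{1-\beta}$. If both answer states are empty, he wins with *no-answer*. If $e_{1-\beta}$ is occupied, he plays *challenge $\beta$*. Otherwise he plays *believe $\beta$*.

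No agent is ever sent to $\bot$. Suppose that Controller never wins, and consider between instructions the quantity
$$\Phi=\sum_{i<k}\kappa_i\cdot(\text{number of agents in }p_i)\ \le\ km.$$
A challenge moves at least one agent from a pile to a pile with a larger key, and none in the other direction. So it increases $\Phi$. Nothing else changes $\Phi$, and hence there are finitely many challenges. Each acceptance sends at least one agent to $f$, so there are also finitely many acceptances.

The last run that is started therefore goes on forever. It is a run of $\Pi$ consistent with Controller's strategy. Under the hypothesis of item 1, this is impossible. Under that of item 2, the run has $N$ ticks. After them $z$ is empty, since $m<2^N$, and Controller wins with *no-clock*. Both cases give a contradiction. ∎

*Proof of item 3.* Agents wins as soon as an agent reaches $\bot$. So we may assume that Controller never plays a letter sending an occupied state to $\bot$. In particular, he starts with *init*. Agents then puts $i+1$ agents in $p_i$, puts $2^N$ agents in $z$, and puts one agent in each of $v_0$, $c$ and the states $(i,\omega_i)$. We call the agent placed in $c$ the *witness*.

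This time the keys are the actual sizes of the piles. Agents maintains the following invariant between instructions.

- The pile sizes are $1,\dots,k$ in some order. Together with the line and bit agents, they form the current configuration of a run of $\Pi$ begun at the latest restart, or at *init*.
- The answer states are empty. If this run has had $i$ ticks, then $z$ holds $2^{N-i}$ agents and $\bar z$ holds $2^N-2^{N-i}$.
- The witness is in $c$ or $\bar c$. If it is in $c$, the run is consistent with the strategy of Agents that prevents acceptance.

The line agent forces Controller to use the letters of the current line state, and the bit agents force him to read correctly. At a tick we have $i<N$, and Agents divides $z$ equally between $e_0$ and $e_1$.

At a universal line, if the witness is in $c$, it moves to $e_\beta$, where $v^\beta$ is the choice prescribed by the strategy. If Controller follows the other successor, the witness goes to $\bar c$ and stays there until the next restart.

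At a comparison, let $p_\beta$ be the larger of the two piles. Agents moves exactly $\kappa_\beta-\kappa_{1-\beta}\ge1$ agents from $p_\beta$ to $e_\beta$, and none to $e_{1-\beta}$. This excludes *believe $1-\beta$*. The letters *believe $\beta$* and *challenge $\beta$* restore both pile sizes, while *challenge $1-\beta$* exchanges them. After a challenge a new run begins, and the invariant holds in every case.

An accepting line can only be reached with the witness in $\bar c$. So the letter *accept* sends no agent to $f$, and it begins a new run satisfying the invariant.

It remains to exclude the final letters. The clock agents always occupy one of $z,e_0,e_1$, which excludes *no-clock*. The witness is always in one of $c,\bar c,e_0,e_1$, which excludes *no-witness*. The letter *no-answer* is excluded by the line agent, except during a comparison, when an answer state is occupied. Hence no agent ever reaches $f$. ∎

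### 5.3 The cut-off

*Proof of the lower bound in Theorem 2.* Consider the following fixed key machine, whose bit tape holds $k$ in binary and $O(\log k)$ bits of workspace. Using Lemma 13, it sets all digits to 0. It then enumerates the $k!$ values of $(d_0,\dots,d_{k-1})$ as a mixed-radix counter, and ticks once for each value. Afterwards it loops forever without ticking.

From every initial order, its unique run has exactly $k!$ ticks and never accepts. By item 3 of Proposition 14, the associated instance is negative. By item 2, its cut-off is at least $2^{k!}$.

The NFA has $k+O(\log k)$ states. For a suitable constant $C$ and all large $n$, we can thus take $k=n-\lceil C\log n\rceil$ and add unreachable states to obtain exactly $n$.

Finally, $\log k!\ge\log n!-O(\log^2n)$ and $\log n!=n\log n-O(n)$. Together with Theorem 6, this gives $\log\log M(n)=n\log n+O(n)$. ∎

### 5.4 The running time

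*Proof of the lower bound in Theorem 1.* By the time hierarchy theorem [9], some language $Y$ is decidable in deterministic time $2^{O(\ell\log\ell)}$, but not in time $O(2^{\ell\log\ell})$, where $\ell$ is the input length. Deterministic time $2^{O(\sigma)}$ equals alternating space $O(\sigma)$ for $\sigma(\ell)\ge\log\ell$ [5]. So $Y$ is accepted by an alternating Turing machine with a read-only input and a binary work tape of $O(\ell\log\ell)$ cells. We may assume that it has binary branching and loops instead of rejecting.

Let $k=C'\ell$, where $C'$ is a large even constant. Each of the $k/2$ digits $d_j$ with $j\ge k/2$ can hold $\lfloor\log(k/2)\rfloor$ bits. Together they can hold the whole work tape.

By Lemma 13, a fixed key machine without ticks can clear these digits and then simulate the alternating machine. Its bit tape holds the input, the number $k$, and $O(\log k)$ bits for the head positions and the workspace. Thus $L=O(\ell)$.

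If the input belongs to $Y$, Controller can force acceptance from every initial order of the keys. Otherwise Agents can prevent acceptance from every initial order, since finite reachability games are determined. By items 1 and 3 of Proposition 14, with $N=0$, the associated instance is positive exactly when the input belongs to $Y$.

This instance has a fixed alphabet and $n=O(\ell)$ states, and it is computable in polynomial time. An algorithm running in time $O(2^{\varepsilon n\log n})$ would therefore decide $Y$ in time $2^{O(\varepsilon\ell\log\ell)}$. For small enough $\varepsilon$, this contradicts the choice of $Y$. Replacing Turing machines by another standard deterministic model changes only $\varepsilon$. ∎

## 6 Discussion

The support of a population carries only $n$ bits, and the earlier lower bound on the cut-off counts with those bits. The order of the pile sizes carries about $n\log n$ bits. Section 5 shows that Agents can be forced to maintain this order consistently, and Sections 3 and 4 show that nothing substantially larger can be exploited. This settles the running time up to a constant factor in the exponent, and the top exponent of the cut-off up to an additive $O(n)$.

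Two finer questions remain. Our bounds place $\log M(n)$ between $n!\,2^{-O(\log^2n)}$ and $n!\,2^{O(n)}$, and we do not know whether the exponential factor is needed. We have also not shown that $2^{\Omega(n\log n)}$ memory states are necessary for a controller who observes only transfer graphs.
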